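\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}

\newcommand{\eps}{\epsilon}
\newcommand{\rt}{rt}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tO}{\tilde{O}}

\title{A Simple Distributed Construction of Light Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spanner of a weighted graph is \emph{light} if it does not weigh much more than a minimum spanning tree (MST). Elkin, Filtser and Neiman showed how to compute, in the CONGEST model, a $(2k-1)(1+\eps)$-spanner with lightness $O_\eps(k\cdot n^{1/k})$ and $O_\eps(k\cdot n^{1+1/k})$ edges in $\tO_\eps(n^{\frac12+\frac1{4k+2}}+D)$ rounds, where $n$ is the number of vertices and $D$ is the hop-diameter.

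We give a simpler proof of this theorem. It uses one clustering rule at all weight scales, which cuts the MST at randomly shifted depths. It computes no Eulerian tour and needs no separate algorithm for the light edges. The proof also gives better bounds: $O_\eps(n^{1+1/k})$ edges, and $\tO_\eps(\sqrt n+D)$ rounds, which matches the known lower bound up to polylogarithmic factors.
\end{abstract}

\section{Introduction}

Consider a connected graph $G=(V,E,w)$ with $n$ vertices, positive edge weights and shortest path metric $d_G$. A spanning subgraph $H$ is a \emph{$t$-spanner}, or has \emph{stretch} $t$, if $d_H\le t\cdot d_G$. Its \emph{size} $|H|$ is its number of edges, and its \emph{lightness} is its total weight $w(H)$ divided by the weight of an MST. We study how to build such subgraphs when $G$ is itself the communication network and messages are short. Table~\ref{tab} compares our bounds with the earlier ones.

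\begin{table}[h]
\centering\small
\begin{tabular}{|c|c|c|c|c|}
\hline
Reference & Stretch & Lightness & Size & Rounds\\
\hline\hline
\cite{BS07} & $2k-1$ & unbounded & $O(k\cdot n^{1+1/k})$ & $O(k)$\\
\hline
\cite{EFN20} & $(2k-1)(1+\eps)$ & $O(k\cdot n^{1/k})$ & $O(k\cdot n^{1+1/k})$ & $\tO(n^{\frac12+\frac1{4k+2}}+D)$\\
\hline
Theorem~\ref{thm:main} & $(2k-1)(1+\eps)$ & $O(k\cdot n^{1/k})$ & $O(n^{1+1/k})$ & $\tO(\sqrt n+D)$\\
\hline
\end{tabular}
\caption{Randomized CONGEST algorithms for spanners of weighted graphs, for constant $\eps$. The tilde suppresses factors polylogarithmic in $n$.}\label{tab}
\end{table}

\subsection{Light Spanners for General Graphs}

Every graph has a $(2k-1)$-spanner of size $O(n^{1+1/k})$ \cite{ADDJS93}. With stretch $(2k-1)(1+\eps)$, Chandra et al.\ \cite{CDNS95} obtained lightness $O_\eps(k\cdot n^{1/k})$. After an improvement in \cite{ENS15}, Chechik and Wulff-Nilsen \cite{CW18} reduced this to $O_\eps(n^{1/k})$. Le and Solomon \cite{LS22} achieve that bound in nearly linear sequential time, and Bodwin \cite{Bod25} proves it by a direct analysis of the greedy spanner.

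In the CONGEST model, sparse spanners can be found in $O(k)$ rounds \cite{BS07,MPVX15,EN19,FGV21}. Light spanners for general graphs were first constructed there by Elkin, Filtser and Neiman \cite[Theorem 2]{EFN20}, who also deduced from \cite{DHK12} that $\tilde\Omega(\sqrt n+D)$ rounds are necessary. We know of no other proof of their theorem. (Their paper also treats shallow-light trees, nets and doubling graphs, which we do not consider.)

Their algorithm starts with a three-stage computation of an Eulerian tour of the MST, and then splits the edges into three weight ranges. The lightest range is given to the algorithm of Baswana and Sen \cite{BS07}. Each of the other two has its own clustering of the tour, on which the unweighted spanner algorithm of \cite{EN19} is simulated. These clusters need not be connected, so in the middle range they communicate through overlapping intervals of the tour.

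\paragraph{Our results.}
We prove the theorem without the tour computation, the communication intervals or the Baswana--Sen algorithm. Our clusters are disjoint subtrees of the MST, and the same procedure runs on them at every scale. Beyond textbook facts, the only result we quote is the distributed MST algorithm. In particular, we include a full proof for the unweighted spanner.

The resulting Theorem~\ref{thm:main} saves a factor $k$ in the size and closes the polynomial gap to the lower bound on the number of rounds. It also covers $k=1$, which the running time analysis of \cite{EFN20} sets aside.

\subsection{Overview of Techniques}

As in \cite{CDNS95,ES16,EFN20}, for each weight scale $\Delta$ we contract clusters of diameter $O(\eps\Delta)$ and take an unweighted spanner of the contracted graph. Let $L$ be the weight of the MST.

\paragraph{Clusters.}
We root the MST and cut it at depths spaced $\eps\Delta$ apart, with a random offset. This is the familiar chopping step of low-diameter decompositions \cite{KPR93}, and it only requires each vertex to know its depth. A tree edge $e$ is cut with probability at most $w(e)/(\eps\Delta)$. By the cycle property of the MST, a cluster matters only if it touches a cut edge of weight at most $\Delta$. Summing the cut probabilities over the edges bounds the lightness, and summing them over the scales bounds the size, so the light edges need no special treatment. Subtrees of the MST and the cycle property were used to obtain this size bound sequentially in \cite{LS22}, through a hierarchy of clusters.

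\paragraph{Unweighted spanners.}
On the contracted graph we run the random shift algorithm of \cite{MPX13,MPVX15,EN19}. As in \cite{FGV21}, the shifts are discrete and bounded, so that the stretch bound always holds. We write them multiplicatively, which turns them into uniform random integers.

\paragraph{Communication.}
As in \cite{EFN20}, clusters communicate internally when there are many of them, and over a BFS tree when there are few. To make internal communication fast, we cut the $O(\sqrt n)$ edges between the fragments that the MST algorithm already provides. The gain in running time comes from doing so even when it increases the number of clusters by more than a constant factor. A scale with $x=L/(\eps\Delta)$ clusters contributes only about $x^{1/k}$ to the lightness, whereas $n^{1/k}$ is allowed. This slack pays for the extra clusters whenever $x\ge n^{\frac12-\frac1{2k}}$. For smaller $x$, the whole spanner of the scale has $O(\sqrt n)$ edges and can be broadcast.

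\subsection{Organization}
Section~\ref{sec:chop} describes the clustering of the MST, and Section~\ref{sec:unweighted} the unweighted spanner. Section~\ref{sec:main} combines them to prove the theorem.

\section{Preliminaries}

In the CONGEST model each vertex has a unique $O(\log n)$-bit identifier and starts out knowing its incident edges. In one synchronous round it can send $O(\log n)$ bits over each of them. At the end it must know which of them belong to the output. The \emph{hop-diameter} $D$ is the diameter of $G$ with all weights set to $1$. Weights are integers between $1$ and $W=n^{O(1)}$.\footnote{Real weights in this range can be multiplied by $n$ and rounded up. This affects stretch and lightness by a factor of at most $1+1/n$, which is absorbed by rescaling $\eps$, as we will have $\eps>1/n$.} We write w.h.p.\ for probability at least $1-n^{-c}$, where $c$ is any desired constant.

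Fix a BFS tree $\tau$ of $G$ with root $\rt$. On $\tau$, $O(D)$ rounds suffice to compute a sum or a maximum, to announce it, or to detect that a step has ended. For several values at once we use standard pipelining (see \cite{Pel00}).

\begin{lemma}\label{lem:pipe}
Suppose the vertices of a rooted tree of hop-height $d$ hold (key, value) pairs of $O(\log n)$ bits, with $m$ distinct keys in total. Using only the edges of this tree, all its vertices can learn the minimum value of every key in $O(d+m)$ rounds.
\end{lemma}
\begin{proof}
Each vertex sends its parent the keys of its subtree in increasing order, each with its minimum value, and then an end marker. Its first $j$ messages are determined by the first $j$ messages of its children. By induction, a vertex of height $a$ can send its $j$th message by round $a+j$. The root then streams the results down.
\end{proof}

\begin{theorem}[\cite{KP98,Elk17}]\label{thm:mst}
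In $\tO(\sqrt n+D)$ rounds one can compute an MST $T$ and a set $X$ of $O(\sqrt n)$ of its edges, such that every component of $T-X$ has hop-diameter $O(\sqrt n)$.
\end{theorem}

The components of $T-X$ are called \emph{fragments}. We root $T$ at $\rt$ and set $L=w(T)$. The \emph{top} of a subtree of $T$ is its vertex nearest to $\rt$. The \emph{cycle property} says that for every $\{u,v\}\in E$, all edges on the $u$--$v$ path in $T$ have weight at most $w(u,v)$.

We use two facts from probability. If a sum of independent indicators has mean at most $\mu$, then it is at least $6\mu$ with probability at most $2^{-6\mu}$ (Chernoff). If a nonnegative random variable has mean at most $\mu$, then w.h.p.\ the smallest of $O(\log n)$ independent copies is at most $2\mu$ (Markov).

\section{Chopping the MST}\label{sec:chop}

Let $h(v)=d_T(\rt,v)$ be the depth of $v$. To perform a \emph{$\delta$-chop}, for a real $\delta>0$, set $s=\lceil\delta\rceil$, draw $\theta$ uniformly from $\{0,\dots,s-1\}$, and cut every edge $\{u,v\}$ of $T$ for which
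\[
\lfloor (h(u)+\theta)/s\rfloor\ne\lfloor (h(v)+\theta)/s\rfloor~.
\]

\begin{lemma}\label{lem:chop}
A $\delta$-chop cuts each edge $e\in T$ with probability at most $w(e)/\delta$, and leaves components of weighted diameter at most $2\delta$.
\end{lemma}
\begin{proof}
If the upper endpoint of $e$ has depth $a$, then $e$ is cut exactly when $s$ divides one of $a+\theta+1,\dots,a+\theta+w(e)$. Each of these events has probability $1/s$. Depths within a component differ by at most $s-1<\delta$, so each of its vertices is within distance $\delta$ of its top.
\end{proof}

The next lemma lets us carry out a chop and name the components. Its proof is the usual sweep over fragments.

\begin{lemma}\label{lem:sweep}
Each of the following can be done in $O(\sqrt n+D)$ rounds.
\begin{enumerate}
\item[(a)] Every vertex learns its parent in $T$ and its depth.
\item[(b)] Given any set of cut edges of $T$, the top of each component delivers an $O(\log n)$-bit message to all vertices of that component.
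\end{enumerate}
\end{lemma}
\begin{proof}
Each fragment finds its smallest identifier by flooding and takes it as its name. Using Lemma~\ref{lem:pipe} on $\tau$, broadcast the name of the fragment of $\rt$, and the edges of $X$ with the names on their two sides. Now everyone knows the rooted tree of fragments and their tops. A flood from the top of each fragment gives the parents.

Both remaining tasks ask every $v$ to compute a product $a_{\rt}\circ\dots\circ a_v$ along its path from the root, for an associative operation $\circ$. For depths, $a_v$ is the weight of the parent edge ($0$ at $\rt$) and $\circ$ is addition. For (b), $a_v$ is the message of $v$ if $v$ is the top of a component and is blank otherwise, and $\circ$ keeps the last non-blank argument.

A downward sweep in each fragment gives every vertex the partial product starting at the top of its fragment. The upper endpoints of the edges of $X$ broadcast their $O(\sqrt n)$ partial products. Every vertex then combines those on its path from the root with its own.
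\end{proof}

\section{Spanners for Unweighted Graphs}\label{sec:unweighted}

Let $\cG$ be an unweighted graph with distance function $d$. We call its vertices \emph{nodes}, and assume that they have distinct names and that at most $N\ge1$ of them are non-isolated. Set $q=\lfloor N^{1/k}\rfloor+1$, so that $2\le q\le 2N^{1/k}$ and $q^k>N$.

\paragraph{Algorithm.}
Every node $S$ draws an independent uniform \emph{rank} $\pi(S)\in\{1,\dots,N\}$. The \emph{label} of a node $A$ is
\[
\lambda(A)=\min_S\big(\pi(S)\cdot q^{d(A,S)},\,S\big)~,
\]
where $S$ ranges over the component of $A$ and pairs are compared lexicographically. The second coordinate of a label is its \emph{source}. For each distinct label $\ell<\lambda(A)$ among its neighbors, $A$ selects one edge to a neighbor labeled $\ell$. Let $Z_A$ be the number of edges that $A$ selects.

\paragraph{Analysis.}
Write $q\cdot(a,S)=(qa,S)$. By the triangle inequality,
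\begin{equation}\label{eq:nbr}
\lambda(A)\le q\cdot\lambda(B)\qquad\text{for adjacent $A,B$.}
\end{equation}
If $\lambda(A)$ has source $S$, then $q^{d(A,S)}\le\pi(A)\le N$, and hence
\begin{equation}\label{eq:rad}
d(A,S)\le\min\{k-1,\ \log_2N\}~.
\end{equation}

\begin{lemma}\label{lem:stretch}
The selected edges form a $(2k-1)$-spanner of $\cG$.
\end{lemma}
\begin{proof}
Let $\lambda(A)=(a,S)$ with $S\ne A$. The next node on a shortest path from $A$ to $S$ has label at most $(a/q,S)$ by definition, and exactly that by \eqref{eq:nbr}. So $A$ selects an edge to some node labeled $(a/q,S)$, and any such node is one step closer to $S$. By induction and \eqref{eq:rad}, every node reaches the source of its label along at most $k-1$ selected edges. Thus nodes with equal labels are joined by at most $2k-2$ selected edges.

Now take an edge $\{A,B\}$ with $\lambda(B)\le\lambda(A)$. Either the labels are equal, or $A$ selects an edge to a node labeled $\lambda(B)$. In both cases at most $2k-1$ selected edges lead from $A$ to $B$.
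\end{proof}

\begin{lemma}\label{lem:deg}
For every node $A$ and every $t\ge0$, $\Pr[Z_A\ge6q(t+1)]\le2e^{-t}$. In particular, $Z_A=O(q\log n)$ w.h.p., and the expected number of selected edges is $O(qN)=O(N^{1+1/k})$.
\end{lemma}
\begin{proof}
For $S$ in the component of $A$, let $Y_S=\pi(S)\cdot q^{d(A,S)}$, and let $Y=\min_SY_S$. By \eqref{eq:nbr}, every label $\ell$ for which $A$ selects an edge satisfies $\ell<\lambda(A)\le q\cdot\ell$. Distinct labels with a common source differ by a factor of at least $q$, so these labels have distinct sources. Each of them appears at a neighbor of $A$ and has first coordinate at most $Y$, so its source $S$ has $Y_S\le qY$. Therefore
\[
Z_A\le|\{S: Y_S\le qY\}|~.
\]

We may assume that the component has more than $t$ nodes. Let $b$ be the least integer with $\sum_S\Pr[Y_S\le b]>t$. By independence, $\Pr[Y>b]\le e^{-t}$. By minimality, $\sum_S\Pr[Y_S<b]\le t$. For every real $y>0$,
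\[
\Pr[\pi(S)\le qy]\le q\cdot\min\{1,y/N\}\le q\cdot\big(\Pr[\pi(S)<y]+1/N\big)~.
\]
Apply this with $y=b/q^{d(A,S)}$ and sum over the at most $N$ nodes of the component. It follows that $|\{S:Y_S\le qb\}|$ has mean at most $q(t+1)$. By the Chernoff bound, it reaches $6q(t+1)$ with probability at most $2^{-6q(t+1)}\le e^{-t}$. When $Y\le b$, it is an upper bound on $Z_A$.
\end{proof}

\section{Distributed Light Spanner}\label{sec:main}

\begin{theorem}[Light Spanner]\label{thm:main}
Let $G$ be a weighted graph with $n$ vertices and hop-diameter $D$, let $k\ge1$ be an integer, and let $\eps\in(0,1)$. A randomized CONGEST algorithm computes w.h.p., in $\tO((\sqrt n+D)/\eps)$ rounds, a $(2k-1)(1+\eps)$-spanner of $G$ with $O(n^{1+1/k}/\eps^2)$ edges and lightness $O(k\cdot n^{1/k}/\eps^2)$.
\end{theorem}

We may assume $\eps>1/n$, since otherwise the set of all edges of weight at most $L$ meets the bounds. We prove stretch $(2k-1)(1+9\eps)$, which suffices after rescaling $\eps$. Until Section~\ref{sec:one} we take $k\ge2$.

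For each of the $O(\eps^{-1}\log n)$ \emph{scales} $i=0,\dots,\lceil\log_{1+\eps}W\rceil$, set
\[
\Delta_i=(1+\eps)^i~,\qquad E_i=\{e\in E: w(e)\le\Delta_i\}~,\qquad x_i=\frac{L}{\eps\Delta_i}~.
\]
The \emph{scale of an edge} $e$ is the least $i$ with $e\in E_i$, and it satisfies $\Delta_i\le(1+\eps)w(e)$. Call scale $i$ \emph{low} if $x_i\ge n^{\frac12-\frac1{2k}}$, and \emph{high} otherwise.

\subsection{Spanner Construction}

Compute $T$ and $X$ by Theorem~\ref{thm:mst}. Then do the following for each scale $i$.
\begin{enumerate}
\item Among $O(\log n)$ independent $\eps\Delta_i$-chops, take the one that cuts the fewest edges of $T\cap E_i$. If $i$ is low, cut the edges of $X$ as well. The resulting components of $T$ are the \emph{clusters}. Let $N_i$ be twice the number of cut edges in $T\cap E_i$.
\item Let $\cG_i$ be the unweighted graph on the clusters in which two clusters are adjacent if an edge of $E_i$ joins them. Run the algorithm of Section~\ref{sec:unweighted} on $\cG_i$ with $N=N_i$, independently $O(\log n)$ times, and take the run that selects the fewest edges. Let $H_i$ contain one edge of $E_i$ realizing each selected edge. (If $N_i=0$, set $H_i=\emptyset$.)
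\end{enumerate}
The output is $H=T\cup\bigcup_iH_i$.

\subsection{Analysis}

Let $\mu_i=w(T\cap E_i)/(\eps\Delta_i)$, and note that $\mu_i\le x_i$.

\begin{claim}\label{clm:count}
The graph $\cG_i$ has at most $N_i\le2n$ non-isolated nodes. W.h.p., $|H_i|=O(N_i^{1+1/k})$, and
\[
N_i\le4\mu_i\quad\text{if $i$ is high,}\qquad N_i\le4\mu_i+O(\sqrt n)\quad\text{if $i$ is low.}
\]
\end{claim}
\begin{proof}
Suppose $\{u,v\}\in E_i$ joins two clusters. By the cycle property the $u$--$v$ path in $T$ lies in $E_i$, and it leaves the cluster of $u$ through a cut edge. So every non-isolated cluster touches a cut edge of $T\cap E_i$, and each such edge touches two clusters.

By Lemma~\ref{lem:chop}, a chop cuts at most $\mu_i$ edges of $T\cap E_i$ in expectation. So w.h.p.\ the best chop cuts at most $2\mu_i$, and a low scale adds at most $|X|$ more. In the same way, Lemma~\ref{lem:deg} bounds the size of the best run.
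\end{proof}

There are polynomially many scales, runs and clusters. By a union bound, we may assume that Claim~\ref{clm:count} and the bound $Z_A=O(q\log n)$ hold for all of them.

\paragraph{Stretch.}
It is enough to consider an edge $e=\{u,v\}$, say of scale $i$. The clusters of $u$ and $v$ are equal or adjacent in $\cG_i$. By Lemma~\ref{lem:stretch}, we can walk from $u$ to $v$ using at most $2k-1$ edges of $H_i$ and at most $2k$ tree paths inside clusters. By Lemma~\ref{lem:chop},
\[
d_H(u,v)\le(2k-1)\Delta_i+2k\cdot2\eps\Delta_i\le(2k-1)(1+4\eps)\Delta_i\le(2k-1)(1+9\eps)\cdot w(e)~.
\]

\paragraph{Lightness.}
Each edge of $H_i$ weighs at most $\Delta_i=L/(\eps x_i)$. By Claim~\ref{clm:count}, $N_i$ is at most $4\min\{x_i,n\}$, plus $O(\sqrt n)$ if $i$ is low. Hence
\[
\sum_iw(H_i)=O\Big(\frac L\eps\Big)\cdot\Bigg(\sum_{i:\,x_i\le n}x_i^{1/k}+\sum_{i:\,x_i>n}\frac{n^{1+1/k}}{x_i}+\sum_{i\text{ low}}\frac{n^{\frac12+\frac1{2k}}}{x_i}\Bigg)~.
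\]
All three sums are geometric, and every term is at most $n^{1/k}$. Read from the largest term, each has ratio at most $(1+\eps)^{-1/k}=1-\Omega(\eps/k)$. So each is $O(k\cdot n^{1/k}/\eps)$, and $w(H)=O(k\cdot n^{1/k}/\eps^2)\cdot L$.

\paragraph{Sparsity.}
Exchanging the order of summation,
\[
\sum_i\mu_i=\frac1\eps\sum_{e\in T}\ \sum_{i:\,\Delta_i\ge w(e)}\frac{w(e)}{\Delta_i}\le\frac n\eps\cdot\frac{1+\eps}{\eps}~.
\]
The $O(\sqrt n)$ terms of the low scales add up to $O(\eps^{-1}\sqrt n\log n)$. Thus $\sum_iN_i=O(n/\eps^2)$. Since $|H_i|=O(n^{1/k}\cdot N_i)$, we get $|H|=O(n^{1+1/k}/\eps^2)$.

\paragraph{Running time.}
We show that one scale takes $\tO(\sqrt n+D)$ rounds. Depths are known by Lemma~\ref{lem:sweep}(a), so a chop only requires $\rt$ to announce $\theta$. All counting of edges is done on $\tau$. It remains to implement one run of the algorithm of Section~\ref{sec:unweighted}.

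The top of each cluster draws its rank, and delivers it by Lemma~\ref{lem:sweep}(b) together with its own identifier, which names the cluster. Neighbors exchange these names, and so recognize the \emph{crossing} edges, that is, the edges of $E_i$ between different clusters. The rest of the run consists of \emph{aggregations}. In an aggregation, vertices hold (key, value) pairs, and each vertex learns the minimum value of every key within its own cluster. Before each one, neighbors exchange the current labels of their clusters.
\begin{itemize}
\item \emph{Labels.} Start from $\lambda(A)=(\pi(A),A)$. In each iteration, replace $\lambda(A)$ by the minimum of itself and of $q\cdot\lambda(B)$ over all crossing edges from $A$ to a cluster $B$. This is an aggregation with a single key. After $j$ iterations all sources within distance $j$ are accounted for, so by \eqref{eq:rad} the labels are correct after $\lfloor\log_2N_i\rfloor$ iterations.
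\item \emph{Selection.} For each crossing edge $\{u,v\}$ with $u\in A$, $v\in B$ and $\lambda(B)<\lambda(A)$, the vertex $u$ forms a pair with key $\lambda(B)$ and value $(u,v)$. One aggregation picks an edge for each key, and its endpoint in $A$ notifies the other endpoint. Cluster $A$ has $Z_A=O(q\log n)$ keys.
\end{itemize}

An aggregation is an application of Lemma~\ref{lem:pipe}. At a low scale, the clusters are disjoint subtrees of fragments, and we apply the lemma to all of them in parallel. As $k\ge2$, we have $q=O(\sqrt n)$, so this takes $O(\sqrt n\log n)$ rounds. At a high scale, we apply it to $\tau$, with each key prefixed by the name of its cluster. Only non-isolated clusters hold pairs, and $N_i\le4x_i<4n^{\frac12(1-\frac1k)}$. So the number of keys is
\[
O(N_i\cdot q\log n)=O\big(n^{\frac12(1-\frac1k)(1+\frac1k)}\log n\big)=O(\sqrt n\log n)~,
\]
and the aggregation takes $O(\sqrt n\log n+D)$ rounds. This proves Theorem~\ref{thm:main} for $k\ge2$.

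\subsection{The Case $k=1$}\label{sec:one}

Here the size bound is trivial, and each vertex can choose its edges by itself, much as break points are chosen for a shallow-light tree \cite{ABP92,KRY95}.

At each scale $i$, perform $O(\log n)$ independent $\eps\Delta_i$-chops. Call two vertices \emph{$i$-close} if some chop leaves them in the same component. By Lemma~\ref{lem:chop}, $i$-close vertices are at distance at most $2\eps\Delta_i$ in $T$. A tree path of length at most $\eps\Delta_i/2$ survives each chop with probability at least $1/2$, so w.h.p.\ the endpoints of every such path are $i$-close. Each vertex learns the names of all its components by Lemma~\ref{lem:sweep} and sends them to its neighbors. This takes $\tO((\sqrt n+D)/\eps)$ rounds.

Every vertex $v$ now scans its edges of weight at most $L$ from lightest to heaviest. It keeps an edge $\{v,u\}$ of scale $i$ unless it has already kept an edge $\{v,u'\}$ such that $u'$ and $u$ are $i$-close. Let $H$ consist of $T$ and all kept edges. For a discarded edge,
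\[
d_H(v,u)\le w(v,u')+2\eps\Delta_i\le(1+4\eps)\cdot w(v,u)~,
\]
and for an edge heavier than $L$ the path in $T$ is shorter than the edge. This gives the stretch.

Any two edges $\{v,u\},\{v,u'\}$ kept by $v$ satisfy $d_T(u,u')>\frac\eps2\max\{w(v,u),w(v,u')\}$, since $u$ and $u'$ are not close at the scale of the later edge. Arrange the far endpoints of the edges kept by $v$ cyclically, in preorder of $T$. The tree distances between consecutive ones sum to at most $2L$. So if $v$ keeps at least two edges, they weigh at most $4L/\eps$ in total, and a single kept edge weighs at most $L$. The lightness is therefore $O(n/\eps)$, which completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
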